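# A'Campo's theorem on signatures, one face at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The preimage of the two coordinate axes under a monic polynomial is a plane forest, whose isotopy class is called its signature. A'Campo proved that every combinatorially admissible signature occurs, and that the polynomials with a given signature form a contractible space. We prove both statements at once by parametrising this space by a convex set. The parameters are one real number for each saddle of the forest and one arbitrary monic centred polynomial for each face. The proof uses no theorem on spaces of embeddings or groups of diffeomorphisms.

## 1. Introduction

The *picture* of a monic polynomial $P$ is $P^{-1}(\mathbb R\cup i\mathbb R)$. A *signature* is an isotopy class of plane forests satisfying the evident conditions for being a picture (see §2). Let $S_\sigma$ be the space of monic polynomials whose picture has signature $\sigma$. Multiple roots are allowed.

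**Theorem A** (A'Campo [1, Theorems 1.3 and 1.4]). *For every signature $\sigma$ of degree $d\ge1$, the space $S_\sigma$ is nonempty and contractible.*

**Previous work.** Martin, Savitt and Singer [9] realised the generic signatures. Eremenko, Jakobson and Nadirashvili [6] proved the analogous realisation theorem for the preimage of one axis. Following Eremenko and Gabrielov [5], they assign lengths to the edges, build a branched cover face by face, and uniformise. A'Campo also obtains realisation by uniformising a branched cover.

The harder statement is contractibility. A'Campo presents the centred polynomials in $S_\sigma$ as the quotient of a space of smooth maps by a group of diffeomorphisms. His argument needs:

- the contractibility of a space of embedded graphs (Baer, Epstein);
- the contractibility of a space of smooth branched covers with a given graph, which is stated in [1] without proof;
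- a fibration theorem (Cerf);
- the contractibility of the diffeomorphism group (Earle–Eells).

Bergeron [2] and Combe [3] treat the decomposition by signatures as a cell decomposition. Dougherty and McCammond [4] construct related cell complexes using the Lyashko–Looijenga map.

**What is new.** We replace all four ingredients, and the passage to the quotient, by one homeomorphism between $S_\sigma$ and an explicit nonempty convex set (Theorem B). The idea is that the restriction of $P$ to a face of its picture is a branched cover of a disc by a disc. Up to homeomorphism, it is therefore *itself a polynomial*. These face polynomials can be chosen freely and independently.

To my knowledge, this product description and the resulting proof are new. I do not claim as new the assertion that the strata are cells. The gluing in Step 3 below is a parametrised form of the construction in [5, 6].

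Besides elementary complex analysis, covering spaces and the Arzelà–Ascoli theorem, we use two textbook results.

- *Uniformisation in genus zero:* a Riemann surface homeomorphic to the sphere is biholomorphic to $\mathbb C\cup\{\infty\}$ (see [7]).
- *The Schoenflies theorem*, in this form: an arc in a closed disc that meets the boundary exactly in its two endpoints cuts the disc into two closed discs.

## 2. Definitions and statement

### The disc

Add to $\mathbb C$ its circle of directions at infinity. Identify the result $D$ with the closed unit disc by $z\mapsto z/(1+|z|)$. Diameters, segments and the norm $\|\cdot\|\in[0,1]$ refer to the unit disc, while "holomorphic" and "bounded" refer to $\mathbb C$. Write $+\infty\in\partial D$ for the positive real direction.

The closure $X$ of the two axes cuts $D$ into closed quadrants $W_j$, $j\in\mathbb Z/4$, numbered counterclockwise from the first quadrant $W_0$. Let $X_j=W_{j-1}\cap W_j$ be the half-axis in the direction $i^j$.

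A monic polynomial $P$ of degree $d$ extends continuously to $D$, by $\zeta\mapsto\zeta^d$ on $\partial D$. Convergence of coefficients implies uniform convergence on $D$. From now on the picture of $P$ is $P^{-1}(X)\subset D$.

Let $\mathcal P_d\cong\mathbb C^{d-1}$ be the space of monic polynomials of degree $d$ that are *centred*, meaning that the coefficient of $z^{d-1}$ vanishes.

### Signatures

A *diagram of degree $d$* is a finite forest $\Gamma\subset D$ with a colouring of its *faces* (the closures of the components of $D\setminus\Gamma$) by $\mathbb Z/4$, subject to three conditions.

1. $\Gamma$ meets $\partial D$ exactly in its leaves, which are the points $\zeta_m=e^{2\pi im/4d}$. The arc of $\partial D$ from $\zeta_m$ to $\zeta_{m+1}$ lies in a face of colour $m \bmod 4$.
2. The two sides of each edge have consecutive colours.
3. Every other vertex, called *inner*, has valence at least 4. It is either a *root*, around which the colours run $0,1,2,3,0,\dots$ counterclockwise, or a *saddle*, around which two colours alternate.

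These are the conditions of [1], whose colours $A,B,C,D$ are our $0,1,2,3$. Two diagrams have the same *signature* if a homeomorphism of $D$ fixing $\partial D$ pointwise carries one to the other. In [1] this relation is phrased as smooth isotopy. The appendix recalls the standard reason why the two formulations agree.

Fix a diagram $\Gamma$ of signature $\sigma$, with $c$ components and $s$ saddles.

### Faces

Draw each tree of $\Gamma$ one arc at a time: first a path between two leaves, then a path from each remaining leaf to the part already drawn. Each arc cuts a disc into two discs, and there are $4d-c$ arcs in all. So the faces are closed discs, and there are $4d-c+1$ of them.

Let $k_F$ be the number of arcs $\zeta_m\zeta_{m+1}$ in the face $F$. Since $\Gamma$ has no cycle, $k_F\ge1$. Since $\sum_F k_F=4d$,
$$\sum_F(k_F-1)=c-1. \tag{1}$$

### Heights

An edge between the colours $j-1$ and $j$ has *type* $j$. Orient it with colour $j$ on its left. Edges then point away from roots and towards leaves. The edges at a saddle all have the same type, and point alternately in and out.

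Let $H$ be the set of functions $h$ from the vertices to $[0,1]$ such that
$$h=0\text{ at roots},\qquad h=1\text{ at leaves},\qquad h(u)<h(v)\text{ for every edge }u\to v.$$
The values at the saddles identify $H$ with an open convex subset of $(0,1)^s$. It is nonempty: since $\Gamma$ has no cycle, we can order the saddles compatibly with the edges and give them increasing values.

**Theorem B.** *The space $S_\sigma$ is homeomorphic to the nonempty convex set*
$$\mathbb C\times H\times\prod_F\mathcal P_{k_F}.$$

Theorem A follows at once. By (1), $S_\sigma$ is in fact homeomorphic to $\mathbb R^{s+2c}$.

## 3. Branched covers of the disc are polynomials

The two lemmas in this section do not involve signatures. Lemma 1(a) is the properness of the Lyashko–Looijenga map [8], and Lemma 2(a) is a classical form of Riemann's existence theorem (compare [10]). We prove everything we need.

**Lemma 1.** *Let $P_n\in\mathcal P_d$.*

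*(a) If the critical values of the $P_n$ are uniformly bounded, then a subsequence of $(P_n)$ converges.*

*(b) If $P_n\to P$, and $E_n\subset D$ are connected sets with $\operatorname{diam}P_n(E_n)\to0$, then $\operatorname{diam}E_n\to0$.*

*Proof.* (a) Write $P_n=z^d+\sum_{k\ge2}a_{k,n}z^{d-k}$. If no subsequence converges, then $t_n=\max_k|a_{k,n}|^{1/k}\to\infty$. A subsequence of $t_n^{-d}P_n(t_nz)$ then converges to some $Q\ne z^d$ in $\mathcal P_d$, all of whose critical values are $0$. If $Q$ has $r$ distinct roots, these account for exactly $d-r$ of the $d-1$ zeros of $Q'$. Hence $r=1$ and $Q=z^d$, a contradiction.

(b) Otherwise pass to a subsequence on which $\operatorname{diam}E_n\ge\varepsilon>0$ and the sets $P_n(E_n)$ converge to a point $w$. By uniform convergence, $E_n$ eventually lies in any given neighbourhood of the finite set $P^{-1}(w)$. This is impossible for connected sets of diameter at least $\varepsilon$. ∎

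Let $\Delta$ be an oriented closed disc with a base point $b\in\partial\Delta$. For $\Delta=D$ we take $b=+\infty$. A *cover* is a continuous map $f:\Delta\to D$ such that:

- $f^{-1}(\partial D)=\partial\Delta$ and $f(b)=+\infty$;
- $f$ is an orientation-preserving local homeomorphism, except at finitely many interior *critical points*, where it is topologically $z\mapsto z^m$.

Away from its critical values, $f$ is a finite covering map. A monic polynomial is a cover, since near infinity it equals $u^d$ for a conformal coordinate $u=z+O(1)$.

**Lemma 2.** *(a) For each cover $f$ of degree $d$ there is a unique $[f]\in\mathcal P_d$ such that $f=[f]\circ\varphi$ for some homeomorphism $\varphi:\Delta\to D$ with $\varphi(b)=+\infty$.*

*(b) Let $f_n$ and $f$ be covers of degree $d$. If $f_n\to f$ uniformly and the critical values of the $f_n$ are uniformly bounded, then $[f_n]\to[f]$.*

*Proof.* We first prove a rigidity statement.

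> $(*)$ If $P,Q\in\mathcal P_d$ and $P=Q\circ\varphi$ for a continuous map $\varphi:D\to D$ fixing $+\infty$, then $P=Q$.

Off a finite subset of $\mathbb C$, the map $\varphi$ is locally $P$ followed by a branch of $Q^{-1}$. Being continuous, it is entire. Since $|\varphi(z)/z|\to1$ at infinity, $\varphi(z)=az+a'$ with $|a|=1$. It fixes $+\infty$, so $a=1$. Both polynomials are centred, so $a'=0$. This proves $(*)$.

(a) Uniqueness follows from $(*)$. For existence, pull back the complex structure of $\mathbb C$ by $f$ to $\operatorname{int}\Delta$. Choose a collar $A=\{r<\|w\|\le1\}$ containing no critical value. The covering $f^{-1}(A)\to A$ is connected because $\partial\Delta$ is. So over $A\cap\mathbb C$ it is isomorphic to $z\mapsto z^d$.

The one-point compactification of $\operatorname{int}\Delta$ is therefore a Riemann surface homeomorphic to the sphere, and the added point is the only pole of $f$. Uniformisation gives a biholomorphism $\varphi:\operatorname{int}\Delta\to\mathbb C$ for which $P=f\circ\varphi^{-1}$ is a polynomial. An affine change of coordinate makes $P$ monic and centred.

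Over $A\cap\mathbb C$, the map $\varphi$ is an isomorphism between the coverings $f$ and $P$. It extends to an isomorphism over $A$, because the inclusion $A\cap\mathbb C\subset A$ is a homotopy equivalence. Thus $\varphi$ extends to a homeomorphism $\Delta\to D$. Rotating the coordinate by a $d$-th root of unity gives $\varphi(b)=+\infty$.

(b) After precomposing with a fixed homeomorphism, we may assume that $\Delta=D$ and $f=P\in\mathcal P_d$. Write $f_n=P_n\circ\varphi_n$ as in (a). By Lemma 1(a), it suffices to show that $Q=P$ whenever $P_n\to Q$ along a subsequence.

If $I_n\subset D$ are segments with lengths tending to $0$, then the sets $P_n(\varphi_n(I_n))=f_n(I_n)$ have diameters tending to $0$. By Lemma 1(b), so do the sets $\varphi_n(I_n)$. Hence the $\varphi_n$ are equicontinuous along this subsequence. By Arzelà–Ascoli, a further subsequence converges uniformly to a map $\varphi$. It fixes $+\infty$ and satisfies $P=Q\circ\varphi$, so $Q=P$ by $(*)$. ∎

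## 4. Proof of Theorem B

Put
$$S^0=S_\sigma\cap\mathcal P_d,\qquad K=H\times\prod_F\mathcal P_{k_F}.$$
Translations extend to homeomorphisms of $D$ fixing $\partial D$ pointwise. So $(a,P)\mapsto P(z-a)$ is a homeomorphism $\mathbb C\times S^0\to S_\sigma$, and it remains to show that $K\cong S^0$.

Call a cover $f:D\to D$ *adapted* if $f^{-1}(X)=\Gamma$ and $f(\zeta)=\zeta^d$ on $\partial D$. For such an $f$, the homeomorphism $\varphi$ of Lemma 2 fixes $+\infty$ and satisfies $\varphi(\zeta)^d=\zeta^d$ on $\partial D$. So it fixes $\partial D$ pointwise. It also carries $\Gamma$ to the picture of $[f]$, whence $[f]\in S^0$. Conversely, if a homeomorphism $\varphi$ fixing $\partial D$ pointwise carries $\Gamma$ to the picture of $P\in\mathcal P_d$, then $P\circ\varphi$ is adapted. Hence
$$S^0=\{[f]: f\text{ adapted}\}. \tag{2}$$

Fix orientation-preserving homeomorphisms $\theta_j:D\to W_j$ that send $+\infty$ to the outer end of $X_j$. In each face $F$, choose as base point $b_F$ the initial point of one of its arcs $\zeta_m\zeta_{m+1}$. When we discuss a face $F$, the letter $j$ denotes its colour.

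### Step 1. Cutting an adapted cover gives a point of $K$

Let $f$ be adapted. It maps each face $F$ into a single quadrant, and its values on $\partial D$ show that this quadrant is $W_j$.

Suppose $f$ has local degree $m$ at a point $p\in\Gamma\cap\mathbb C$. If $f(p)=0$, then $4m$ sectors of four colours meet at $p$. Otherwise $2m$ sectors of two colours meet there. In both cases $f$ is injective on each sector near $p$. This has three consequences.

- The zeros of $f$ are the roots of $\Gamma$. All critical points on $\Gamma$ are inner vertices, and every saddle is critical. The local degree $m_v$ at an inner vertex $v$ depends only on $\Gamma$.
- An edge of type $j$ is mapped injectively into $X_j$, in the outward direction because $f$ preserves orientation. So $h(v)=\|f(v)\|$ defines an element $h\in H$.
- The map $\theta_j^{-1}\circ f|_F:F\to D$ is a cover with base point $b_F$. Counting preimages of a point on the circular side of $W_j$ shows that its degree is $k_F$.

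Set $q_F=[\theta_j^{-1}\circ f|_F]\in\mathcal P_{k_F}$ and $q=(q_F)_F$. We call $(h,q)\in K$ the *data* of $f$.

### Step 2. Adapted covers $f,\tilde f$ have the same data if and only if $[f]=[\tilde f]$

Suppose $[f]=[\tilde f]$. Then $f=\tilde f\circ\chi$ for a homeomorphism $\chi$ that preserves $\Gamma$ and fixes $\partial D$ pointwise. An automorphism of a forest that fixes all leaves fixes all vertices. Also $\chi$ preserves each face, since each face contains an arc of $\partial D$. So the data agree.

Conversely, suppose the data agree. Since the heights agree, $f$ and $\tilde f$ map each edge $e$ onto the same segment. Define $\chi$ on $\Gamma\cup\partial D$ to be $(\tilde f|_e)^{-1}\circ f|_e$ on each edge $e$, and the identity on $\partial D$.

Since the polynomials $q_F$ agree, each face has a self-homeomorphism $\chi_F$ fixing $b_F$ with $f|_F=\tilde f\circ\chi_F$. On $\partial F$, both $\chi$ and $\chi_F$ are lifts of $f$ through the covering $\tilde f:\partial F\to\partial W_j$. They agree at $b_F$, so they agree on $\partial F$. The maps $\chi_F$ therefore glue to a homeomorphism $\chi$ of $D$ with $f=\tilde f\circ\chi$. Hence $[f]=[\tilde f]$.

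### Step 3. Gluing realises all data, continuously

Parametrise each edge by $t\in[0,1]$, following its orientation. For $h\in H$, define $g_h:\Gamma\cup\partial D\to D$ in the unit-disc coordinate by
$$g_h(\zeta)=\zeta^d\ \text{ on }\partial D,\qquad g_h(t)=i^j\big((1-t)h(u)+t\,h(v)\big)\ \text{ on an edge }u\to v\text{ of type }j.$$
These formulas agree at the vertices.

Walk round a face $F$, keeping it on the left. We traverse arcs of $\partial D$ counterclockwise, edges of type $j$ forwards, and edges of type $j+1$ backwards. In each case the image under $g_h$ moves strictly counterclockwise round $\partial W_j$. So $g_h:\partial F\to\partial W_j$ is an orientation-preserving covering, and its degree is $k_F$.

Consequently $\theta_j^{-1}\circ g_h:\partial F\to\partial D$ has a unique continuous $k_F$-th root $\alpha_{F,h}$ sending $b_F$ to $+\infty$. This root is a homeomorphism $\partial F\to\partial D$, and it depends continuously on $h$. Identify $F$ with the unit disc once and for all, and extend $\alpha_{F,h}$ radially to a homeomorphism $F\to D$. For $(h,q)\in K$ define
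$$f_{h,q}=\theta_j\circ q_F\circ\alpha_{F,h}\qquad\text{on each face }F.$$

*Whatever $q_F$ is, it equals $\zeta^{k_F}$ on $\partial D$.* So this formula restricts to $g_h$ on $\partial F$, and the pieces fit together.

At each point of $\Gamma$, successive sectors are mapped locally homeomorphically to successive sectors at the image point. Hence $f_{h,q}$ is an adapted cover, and by construction its data are $(h,q)$.

The map $f_{h,q}$ depends continuously on $(h,q)$ in the uniform topology. Its critical values lie among the points $g_h(v)$, for $v$ inner, and the images under $\theta_j$ of the critical values of the $q_F$. They are therefore bounded, locally uniformly in $(h,q)$. By Lemma 2(b), the map
$$\Phi:K\to S^0,\qquad \Phi(h,q)=[f_{h,q}]$$
is continuous. By (2) and Step 2, it is a bijection.

### Step 4. The inverse of $\Phi$ is continuous

Let $P_n=\Phi(h_n,q_n)$ converge to $P\in S^0$. It suffices to find a subsequence of $(h_n,q_n)$ that converges in $K$. Indeed, its limit must be $\Phi^{-1}(P)$, and the same argument applies to every subsequence.

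Write $f_{h_n,q_n}=P_n\circ\varphi_n$, and put $v_n=\varphi_n(v)$ for each vertex $v$. By Step 1,
$$P_n=\prod_{v\text{ root}}(z-v_n)^{m_v},\qquad P_n'=R_n\prod_{v\text{ inner}}(z-v_n)^{m_v-1}, \tag{3}$$
where the zeros of $R_n$ are the critical points of $P_n$ off its picture. For inner $v$, the points $v_n$ are zeros of $P_nP_n'$, so they are bounded.

Pass to a subsequence on which $v_n\to v_\infty$ and $h_n(v)\to h(v)$ for every vertex $v$. Then $R_n$ converges to a polynomial $R$, and (3) holds in the limit.

The points $v_\infty$ lie on the picture of $P$, because $X$ is closed. Since $P\in S^0$, its derivative has exactly $\sum(m_v-1)$ zeros on that picture, counted with multiplicity. Therefore *$R$ has no zero on the picture of $P$.* We use this fact twice.

*The face polynomials subconverge.* The values of $P_n$ at the zeros of $R_n$ converge to points of $\mathbb C\setminus X$. The critical values of $q_{n,F}$ are images of some of these values under $\theta_j^{-1}$, so they are bounded. By Lemma 1(a), $q_n$ converges along a further subsequence.

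*The limit $h$ lies in $H$.* Each inner vertex of the picture of $P$ is a zero of $P$ or of $P'$, and is not a zero of $R$. By the limit of (3), it is one of the points $v_\infty$. This picture has as many vertices as $\Gamma$, and the leaves do not move, so the points $v_\infty$ are pairwise distinct.

For an edge $e$ from $u$ to $v$, the diameter of $\varphi_n(e)$ therefore stays away from $0$. Its image under $P_n$ has diameter $h_n(v)-h_n(u)$. Lemma 1(b) gives $h(u)<h(v)$, so $h\in H$.

Thus $\Phi$ is a homeomorphism. This proves Theorem B, and with it Theorem A. ∎

## Appendix. Smooth and topological signatures

The graphs in [1] are smooth, and near each vertex they are diffeomorphic to a star $\{\operatorname{Re}z^k=0\}$. They are taken up to smooth isotopy preserving the asymptotic directions. We recall why this gives the same classes as the topological relation of §2, which is also the convention of [2].

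An isotopy from $\Gamma$ to $\Gamma'$ induces an isomorphism of forests that respects the leaves and the boundaries of the faces. Extend it by the identity on $\partial D$, and radially over each face. This gives a homeomorphism as in §2.

Conversely, suppose $\Gamma$ and $\Gamma'$ are equivalent as in §2. Straighten their ends, so that outside a large disc both consist of the same $4d$ rays. Corresponding vertices have diffeomorphic stars. Using the dihedral symmetry of a star, choose orientation-preserving local diffeomorphisms that match corresponding edges.

Extend these maps, and the identity outside the large disc, along bands around the edges. Then extend over the remaining smooth discs, which is possible because every orientation-preserving diffeomorphism of a circle extends over the disc. The result is a compactly supported diffeomorphism $g$ of $\mathbb C$ with $g(\Gamma)=\Gamma'$.

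Choose $a\in\mathbb C$ far out between two rays, so that $a+\operatorname{supp}g$ misses $\Gamma$. Put $g_t(z)=g(z-ta)+ta$. Then $g_t(\Gamma)$, for $0\le t\le1$, is a compactly supported smooth isotopy from $\Gamma'$ to $\Gamma$.
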